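\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the trace of a diffusion process with traps: \\ a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian motion on a torus is subjected, inside finitely many domains, to a large drift that points inward at their boundaries. Freidlin, Koralov, and Wentzell proved that the trace of this process on the complement of the domains converges to a diffusion with non-local boundary conditions. We give a short proof of their theorem under the same assumptions. It consists of adding a small corrector to the test function, applying the It\^o--Tanaka formula, and estimating one normal derivative with an explicit barrier.
\end{abstract}

{2020 Mathematics Subject Classification Numbers: 60J60, 60F17, 35B25, 47D07.}

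{Keywords: Trapping Regions, Exit Problem, Non-local Boundary Condition, Perturbed Test Function, Local Time.}

\section{Introduction} \label{intro}

Let $D_1,\dots,D_N$ be domains in the torus $\mathbb{T}^d$ with smooth boundaries and disjoint closures. Write $D$ for their union, and put $U = \mathbb{T}^d \setminus \overline{D}$. Take a vector field $v$ that vanishes in $U$, is smooth in $\overline{D}$, and has a positive inward normal component $a$ on $\partial D$. We study the solution of
\begin{equation} \label{sde}
d X^{x,\varepsilon}_t = \varepsilon^{-1} v(X^{x,\varepsilon}_t)\, dt + dW_t, \qquad X^{x,\varepsilon}_0 = x,
\end{equation}
where $W$ is a standard Brownian motion. The corresponding operator is
\[
L^\varepsilon = \tfrac12 \Delta + \varepsilon^{-1} \langle v, \nabla \rangle .
\]
For small $\varepsilon$ the domains act as traps, and leaving one of them is a large deviation event (see \cite{FW}). Deleting from the time axis all the periods spent in $D$, we obtain the trace $Y^{x,\varepsilon}_t$ of the process on $\overline{U}$.

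Suppose that the place of exit from $D_k$ has a limiting distribution $\mu_k$. Freidlin, Koralov, and Wentzell \cite{FKW} showed that the trace then converges as $\varepsilon \downarrow 0$, once each $\partial D_k$ is collapsed to a point. The limit is generated by $\frac12 \Delta$, acting on functions that are constant on $\partial D_k$ and whose normal derivative has zero integral against $\mu_k/(2a)$. Their description of the metastable distributions of $X^{x,\varepsilon}_t$ rests on this theorem.

The proof in \cite{FKW} cuts the trajectory at its alternate visits to $\partial D$ and to a surface at distance $\sqrt{\varepsilon}$ from $\partial D$. The pieces are controlled by seven groups of estimates on three spatial scales. These involve local coordinates, a comparison with a one-dimensional process, and moment bounds for the displacement along the boundary. Decompositions of the same kind are used for related models in \cite{FKW2} and \cite{FK}. For symmetric processes, convergence to limits with collapsed sets can be studied with Dirichlet forms \cite{CP}, but no symmetry is assumed here.

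The proof below does not cut the trajectory. Let $f$ be a test function for the limiting process, continued as a constant into each trap. Its normal derivative jumps across $\partial D$, so It\^o's formula for $f$ contains a local time term. To remove this term, we pass to $f - \varepsilon h$, where $L^\varepsilon h = 0$ in $D$ and the boundary value $\varphi$ of $h$ is the normal derivative of $f$ divided by $2a$. The boundary condition on $f$ says exactly that $h \to 0$ inside $D$. Hence $h$ behaves like $\varphi \exp(-2a\, {\rm dist}(\cdot, \partial D)/\varepsilon)$, and the slope of $\varepsilon h$ cancels the jump. Since $f - \varepsilon h$ solves the equation in $D$ exactly, the long stays in the traps produce no error.

The tools are classical. Correcting a test function is the method of Kurtz \cite{Ku}, Papanicolaou, Stroock, and Varadhan \cite{PSV}, and Evans \cite{Ev}. Solutions of auxiliary equations serve as test functions in a metastability problem in \cite{RS}. The exponential boundary layer goes back to Levinson \cite{Le}. The layer and its normal derivative are familiar in the exit problem from the work of Matkowsky and Schuss \cite{MS}, Kamin \cite{Ka}, and Day \cite{Day}. Our contribution is to reduce the theorem of \cite{FKW} to this one boundary layer estimate, which we prove in the form needed. No result of the papers just mentioned is used in the proof.

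Section~\ref{limit} recalls the construction of the limiting process. The theorem is stated and proved in Section~\ref{conv}. Section~\ref{rem} contains an error bound and the extension to variable coefficients.

\section{The limiting process} \label{limit}

The construction in this section is that of \cite{FKW}. We include its verification to keep the paper self-contained.

Throughout, ``smooth'' means $C^\infty$, and $\|\cdot\|$ is the supremum norm. The sets $D_k$ are open and connected, with non-empty smooth boundaries and disjoint closures. The unit normal on $\partial D = \partial U$ that points into $D$ is denoted by $n$. Let $U'$ be the compact metrizable space obtained from $\mathbb{T}^d$ by collapsing each $\overline{D}_k$ to a point $d_k$, and let $\pi: \mathbb{T}^d \to U'$ be the projection. We identify functions on $U'$ with functions on $\mathbb{T}^d$ that are constant on each $\overline{D}_k$.

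We use two standard facts on the operators $\lambda - L^\varepsilon$, $\lambda \geq 0$, in $U$ or in $D$. The first is that the Dirichlet problem with smooth data has a unique solution, which is smooth up to the boundary \cite[Theorems 6.14, 6.19]{GT}. The second is Hopf's boundary point lemma \cite[Lemma 3.4]{GT}. We also use the following version of the Hille--Yosida theorem \cite[Theorem 4.2.2]{EK}.

\begin{theorem} \label{hy}
Let $S$ be a compact metric space and $A$ a linear operator in $C(S)$ such that:

(a) its domain $\mathcal{D}(A)$ is dense;

(b) $Af(x) \leq 0$ whenever $f \in \mathcal{D}(A)$ attains its maximum at $x$;

(c) the range of $\lambda - A$ is dense for some $\lambda > 0$.

\noindent
Then the closure of $A$ generates a strongly continuous semigroup of positive contractions $T_t$ on $C(S)$.
\end{theorem}

Let $\nu_k$ be a non-zero finite positive measure on $\partial D_k$, $k = 1,\dots,N$. Define $\mathcal{D}(A)$ as the set of $f \in C(U')$ such that $f|_{\overline{U}} \in C^2(\overline{U})$, the function $\Delta f$ is constant on each $\partial D_k$, and
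\begin{equation} \label{flux}
\int_{\partial D_k} \langle \nabla f, n \rangle \, d\nu_k = 0, \qquad k = 1,\dots,N.
\end{equation}
Here the derivatives are taken from the side of $U$. Put $Af = \frac12 \Delta f$ on $\overline{U}$. This defines an element of $C(U')$. The three hypotheses of Theorem~\ref{hy} hold with $S = U'$.

(a) Let $G$ consist of the smooth functions on $\mathbb{T}^d$ that are constant near each $\overline{D}_k$. Then $G \subset \mathcal{D}(A)$, and $G$ is dense in $C(U')$ by the Stone--Weierstrass theorem.

(b) Only a maximum at a point $d_k$ needs attention. If $Af(d_k) > 0$, then $\Delta f > 0$ in the part of $U$ adjacent to $\partial D_k$, so $f < f(d_k)$ there. Hopf's lemma gives $\langle \nabla f, n \rangle > 0$ on all of $\partial D_k$, which contradicts (\ref{flux}).

(c) Fix any $\lambda > 0$ and $\psi \in G$. For $c \in \mathbb{R}^N$, solve $\lambda f - \frac12 \Delta f = \psi$ in $U$ with $f = c_k$ on $\partial D_k$. By the equation, $\Delta f$ is constant on each $\partial D_k$, while (\ref{flux}) is a system of $N$ linear equations for $c$. A solution of the homogeneous system gives $f \in \mathcal{D}(A)$ with $Af = \lambda f$, and then $f = 0$ by (b) applied to $\pm f$. So the system is solvable, and
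\begin{equation} \label{res}
\lambda f - Af = \psi \quad \text{has a solution } f \in \mathcal{D}(A) \text{ that is smooth in } \overline{U}.
\end{equation}

Let $T_t$ be the resulting semigroup. The solution in (\ref{res}) equals $\int_0^\infty e^{-\lambda t} T_t \psi \, dt$. Since $A \mathbf{1} = 0$, we have $T_t \mathbf{1} = \mathbf{1}$. We denote by $X^x_t$, $x \in U'$, the Markov family with this semigroup. For the measures $\nu_k$ chosen below, the existence of a version with continuous trajectories will come out of the proof of Theorem~\ref{main}.

\section{Convergence of the trace} \label{conv}

We make the assumptions of \cite[Section 3]{FKW}. The field $v$ is smooth in $\overline{D}$ and zero in $U$, and
\[
a = \langle v, n \rangle > 0 \quad \text{on } \partial D.
\]
For $x \in D_k$, let $\mu_k^{x,\varepsilon}$ be the distribution of the point where the solution of (\ref{sde}) first hits $\partial D_k$. We assume that there are probability measures $\mu_k$ such that, for every $\varphi \in C(\partial D_k)$,
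\begin{equation} \label{exit}
\lim_{\varepsilon \downarrow 0} \int \varphi \, d\mu_k^{x,\varepsilon} = \int \varphi \, d\mu_k \quad \text{uniformly on compact subsets of } D_k.
\end{equation}
The operator $A$ and the family $X^x_t$ are now those corresponding to
\begin{equation} \label{nu}
d\nu_k = (2a)^{-1} d\mu_k .
\end{equation}

Let $\mathcal{F}_t$ be the underlying filtration, satisfying the usual conditions, and let $\chi$ denote an indicator function. The trace is defined by
\[
Y^{x,\varepsilon}_t = X^{x,\varepsilon}_{s(t)} \in \overline{U}, \qquad s(t) = \inf \Big\{ s : \int_0^s \chi_{\overline{U}}(X^{x,\varepsilon}_\tau) \, d\tau > t \Big\}.
\]
In the proofs we abbreviate $X^{x,\varepsilon}_t$ and $Y^{x,\varepsilon}_t$ to $X_t$ and $Y_t$.

Let us record some elementary properties of this time change. For fixed $\varepsilon$ the drift is bounded, so Girsanov's theorem compares $X$ with Brownian motion. It shows that $X$ spends zero time on $\partial D$. It also gives $p = p(\varepsilon) > 0$ such that, from any starting point, $X$ stays in $U$ during $[1,2]$ with probability at least $p$. By the Markov property, the stopping times $s(t)$ therefore satisfy
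\begin{equation} \label{fin}
\mathrm{E}\, s(t) \leq 2(t+1)/p < \infty .
\end{equation}
If one of the intervals $[0,s(0)]$ or $[s(t-),s(t)]$ has positive length, then $X$ avoids the open set $U$ on that interval, and so stays in a single $\overline{D}_k$. Hence $\pi(Y_t)$ is continuous and starts at $\pi(x)$.

\begin{theorem}[Freidlin, Koralov, Wentzell] \label{main}
For every $x \in \mathbb{T}^d$, the distribution of $\pi(Y^{x,\varepsilon}_\cdot)$ on $C([0,\infty), U')$ converges weakly, as $\varepsilon \downarrow 0$, to the distribution of $X^{\pi(x)}_\cdot$.
\end{theorem}

For $x \in \overline{U}$ this is Theorem 3.1 of \cite{FKW}. We will deduce it from the fact that the trace nearly solves the martingale problem for $A$.

\begin{lemma} \label{key}
Let $f \in \mathcal{D}(A)$ be smooth in $\overline{U}$. Then
\[
f(Y^{x,\varepsilon}_t) - f(x) - \int_0^t Af(Y^{x,\varepsilon}_\tau) \, d\tau = M_t + R_t,
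\]
where $M_t$ is a zero-mean martingale with respect to $\mathcal{F}_{s(t)}$ and, for all small $\varepsilon$,
\[
\mathrm{E} |R_t| \leq C (1+t) \gamma(\varepsilon), \qquad \lim_{\varepsilon \downarrow 0} \gamma(\varepsilon) = 0 .
\]
The constant $C$ and the function $\gamma$ do not depend on $x$ or $t$.
\end{lemma}

\begin{proof}
Choose a smooth function $r$ on $\mathbb{T}^d$ that is positive in $D$, negative in $U$, and has $\nabla r = 2an$ on $\partial D$. Near $\partial D$ one can take the signed distance multiplied by the value of $2a$ at the nearest boundary point. The purpose of this normalization is the identity
\begin{equation} \label{eik}
\langle v, \nabla r \rangle = \tfrac12 |\nabla r|^2 \quad \text{on } \partial D .
\end{equation}
Since $\nabla r \neq 0$ on $\partial D$, every smooth function on $\overline{D}$ that vanishes on $\partial D$ is the product of $r$ and a smooth function.

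Call $u \in C(\mathbb{T}^d)$ piecewise smooth if it is smooth in $\overline{D}$ and in $\overline{U}$. On $\partial D$, let $\partial_+ u$ and $\partial_- u$ be the values of $(2a)^{-1} \langle \nabla u, n \rangle$ computed from $D$ and from $U$, respectively, and put
\[
[u] = \partial_+ u - \partial_- u .
\]
Thus $\partial_\pm r = 1$, and conditions (\ref{flux}), (\ref{nu}) become
\begin{equation} \label{flux2}
\int_{\partial D_k} \partial_- f \, d\mu_k = 0, \qquad k = 1,\dots,N.
\end{equation}

\medskip
1) {\it It\^o's formula with a boundary term.} Tanaka's formula \cite[Chapter VI, \S 1]{RY} for the continuous semimartingale $r(X_t)$ states that
\[
d\, r^+(X_t) = \chi_D(X_t) \, d\, r(X_t) + d\ell_t .
\]
Here $r^+ = \max(r,0)$, and $\ell_t$, one half of the local time at zero, is a continuous non-decreasing process that starts at zero and grows only when $X_t \in \partial D$.

A piecewise smooth $u$ can be written as $u_1 + u_2 r^+$ with $u_1, u_2$ smooth on $\mathbb{T}^d$. Indeed, let $u_1$ extend $u|_{\overline{U}}$, and let $u_2$ extend $(u-u_1)/r$ from $\overline{D}$. Then $u_2 = [u]$ on $\partial D$. The product rule gives
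\[
d (u_2 r^+)(X_t) = \chi_D(X_t) \, d(u_2 r)(X_t) + u_2(X_t) \, d\ell_t,
\]
and so, by It\^o's formula for the smooth functions $u_1$ and $u_2 r$,
\[
d\, u(X_t) = \langle \nabla u(X_t), dW_t \rangle + L^\varepsilon u(X_t) \, dt + [u](X_t) \, d\ell_t .
\]
Suppose now that $L^\varepsilon u = 0$ in $D$. Integrating up to $s(t)$ and changing the time variable in the $dt$ term, we get
\begin{equation} \label{ito}
u(Y_t) - u(x) - \frac12 \int_0^t \Delta u(Y_\tau) \, d\tau = M^u_t + \int_0^{s(t)} [u](X_\tau) \, d\ell_\tau ,
\end{equation}
where $\Delta u$ is computed in $\overline{U}$ and $M^u_t = \int_0^{s(t)} \langle \nabla u(X_\tau), dW_\tau \rangle$. As $\nabla u$ is bounded, (\ref{fin}) and optional stopping show that $M^u_t$ is a zero-mean martingale with respect to $\mathcal{F}_{s(t)}$.

The function $u = \max(-r,0)$ vanishes in $D$ and has $[u] = 1$. Taking expectations in (\ref{ito}) for this function, we obtain a bound that is uniform in $\varepsilon$:
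\begin{equation} \label{loc}
\mathrm{E}\, \ell_{s(t)} \leq \|r\| + \tfrac{t}{2} \|\Delta r\| .
\end{equation}

\medskip
2) {\it The corrector.} Let $\varphi$ be a smooth function on $\mathbb{T}^d$ equal to $\partial_- f$ on $\partial D$. Let $h = h^\varepsilon$ be the piecewise smooth function such that
\[
h = \varphi \ \text{ in } \overline{U}, \qquad L^\varepsilon h = 0 \ \text{ in } D .
\]
By It\^o's formula, $h(y) = \int \varphi \, d\mu_k^{y,\varepsilon}$ for $y \in D_k$. Hence $\|h\| \leq \|\varphi\|$, and, by (\ref{exit}) and (\ref{flux2}),
\begin{equation} \label{small}
h \to 0 \ \text{ as } \varepsilon \downarrow 0, \text{ uniformly on compact subsets of } D .
\end{equation}
Since $f$ is constant on each $D_k$, formula (\ref{ito}) applies to $F = f - \varepsilon h$. It gives the decomposition in the lemma, with $M_t = M^F_t$ and
\begin{equation} \label{rem1}
R_t = \varepsilon \Big( h(Y_t) - h(x) - \frac12 \int_0^t \Delta \varphi(Y_\tau) \, d\tau \Big) + \int_0^{s(t)} [F](X_\tau) \, d\ell_\tau .
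\end{equation}
In view of (\ref{loc}), it remains to show that $[F] \to 0$ uniformly on $\partial D$.

\medskip
3) {\it The barrier.} In $\overline{D}$, put $z = r/\varepsilon$ and $w = h - \varphi e^{-z}$. On $\partial D$ we have $w = 0$, $[f] = -\varphi$, and $\varepsilon \partial_+ w = \varepsilon [h] + \varphi$. Therefore
\begin{equation} \label{jump}
[F] = - \varepsilon \, \partial_+ w .
\end{equation}
For a fixed smooth function $g$ and a fixed number $\theta$, differentiation gives
\begin{align*}
\varepsilon^2 e^{\theta z} L^\varepsilon (g e^{-\theta z})
&= \Big( \frac{\theta^2}{2} |\nabla r|^2 - \theta \langle v, \nabla r \rangle \Big) g + O(\varepsilon) \\
&= \frac{\theta(\theta - 1)}{2} |\nabla r|^2 g + O(r + \varepsilon),
\end{align*}
uniformly in $D$ and in $\varepsilon \leq 1$. The second equality follows from (\ref{eik}). Apply this with $(g,\theta)$ equal to $(1,\frac12)$, $(1,2)$, and $(\varphi,1)$, and recall that $\nabla r \neq 0$ on $\partial D$. We find a small $\delta > 0$ and constants $c, C_0 > 0$ such that, in $\Gamma = \{0 < r < \delta\}$ and for $\varepsilon \leq \delta$,
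\begin{gather*}
L^\varepsilon e^{-z/2} \leq - c\, \varepsilon^{-2} e^{-z/2}, \qquad L^\varepsilon e^{-2z} \geq 0, \\
|L^\varepsilon w| \leq C_0\, \varepsilon^{-1} (1+z) e^{-z} \leq 2 C_0\, \varepsilon^{-1} e^{-z/2} .
\end{gather*}
The boundary of $\Gamma$ consists of $\partial D$ and the compact set $K = \{ r = \delta \} \subset D$. Define
\[
b = 1 + e^{-z/2} - 2 e^{-2z}, \qquad \gamma(\varepsilon) = \max_K |h| + C_1 \varepsilon,
\]
where $C_1 > \max(2C_0/c, \|\varphi\|/\delta)$ is fixed. By (\ref{small}), $\gamma(\varepsilon) \to 0$.

Consider the two functions $\gamma b \pm w$. They vanish on $\partial D$. They are non-negative on $K$, because there $z \geq 1$, so that $b \geq 1$, while $|w| \leq \max_K |h| + \|\varphi\| \varepsilon/\delta \leq \gamma$. In $\Gamma$ they satisfy
\[
L^\varepsilon (\gamma b \pm w) \leq (2 C_0 - c\, C_1)\, \varepsilon^{-1} e^{-z/2} < 0,
\]
so they have no interior minimum. Thus $|w| \leq \gamma b$ in $\Gamma$. Both sides vanish on $\partial D$, so we may compare their normal derivatives. Together with (\ref{jump}), this gives
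\[
|[F]| = \varepsilon |\partial_+ w| \leq \gamma(\varepsilon)\, \varepsilon\, \partial_+ b = \tfrac72 \gamma(\varepsilon) \quad \text{on } \partial D .
\]
Substituting this bound and (\ref{loc}) into (\ref{rem1}), and noting that $\varepsilon \leq \gamma(\varepsilon)/C_1$, we obtain the estimate on $\mathrm{E}|R_t|$.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{main}.} We first check tightness. For $g \in G$, formula (\ref{ito}) holds with $[g] = 0$. Since $\nabla g = 0$ on $\overline{D}$, the quadratic variation of $\int \langle \nabla g(X_\tau), dW_\tau \rangle$ between $s(t')$ and $s(t)$ is at most $\|\nabla g\|^2 (t - t')$. By the Burkholder--Davis--Gundy inequality,
\[
\mathrm{E} |g(Y_t) - g(Y_{t'})|^4 \leq C(g) (t - t')^2, \qquad 0 \leq t - t' \leq 1,
\]
for all $\varepsilon$. By Kolmogorov's criterion, the processes $g(Y_t)$ form a tight family in $C([0,\infty), \mathbb{R})$. A sequence from $G$ that is dense in $C(U')$ embeds $U'$ as a compact subset of $\mathbb{R}^{\mathbb{N}}$, and tightness of continuous $\mathbb{R}^{\mathbb{N}}$-valued processes can be checked coordinatewise. Hence the processes $\pi(Y_t)$ form a tight family in $C([0,\infty), U')$.

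Let $Z_t$ be their limit in distribution along a sequence $\varepsilon_j \downarrow 0$. Then $Z_0 = \pi(x)$. We identify $Z$ by the standard uniqueness argument for martingale problems (cf. \cite[Theorem 4.4.1]{EK}). Take $\psi \in G$, $\lambda > 0$, and the corresponding $f$ from (\ref{res}). Let $\Phi$ be a continuous function of $(Z_{t_1},\dots,Z_{t_m})$, where $t_1,\dots,t_m \leq t$. Since $f$ and $Af$ are continuous on $U'$, Lemma~\ref{key} yields, in the limit,
\[
\mathrm{E} \Big[ \Phi \cdot \Big( f(Z_{t+\tau}) - f(Z_t) - \int_t^{t+\tau} Af(Z_\sigma) \, d\sigma \Big) \Big] = 0, \qquad \tau \geq 0 .
\]
Multiplying by $\lambda e^{-\lambda \tau}$ and integrating in $\tau$, we get
\[
\int_0^\infty e^{-\lambda \tau}\, \mathrm{E} [\Phi \, \psi(Z_{t+\tau})] \, d\tau = \mathrm{E} [\Phi f(Z_t)] = \int_0^\infty e^{-\lambda \tau}\, \mathrm{E} [\Phi \, T_\tau \psi(Z_t)] \, d\tau .
\]
This holds for all $\lambda > 0$, and the expectations under the integrals are bounded and continuous in $\tau$. By uniqueness of the Laplace transform, they coincide for every $\tau$. As $\Phi$ is arbitrary and $G$ is dense, $Z_t$ is a Markov process with the semigroup $T_t$. So every limit point is the distribution of a continuous version of $X^{\pi(x)}_t$, and the theorem follows.
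\qed

\section{Generalizations and remarks} \label{rem}

\subsection{The size of the error}

The proof gives a rate of convergence for the resolvents. Let $\psi \in G$ and $\lambda > 0$, let $f$ be as in (\ref{res}), and let $\varphi$ and $K$ be as in the proof of Lemma~\ref{key}. Take expectations in the lemma and integrate against $\lambda e^{-\lambda t} dt$. For small $\varepsilon$ and all $x \in \mathbb{T}^d$, this gives
\[
\Big| \int_0^\infty e^{-\lambda t}\, \mathrm{E}\, \psi(Y^{x,\varepsilon}_t) \, dt - f(x) \Big|
\leq C \Big( \varepsilon + \max_k \sup_{y \in K \cap D_k} \Big| \int \varphi \, d(\mu_k^{y,\varepsilon} - \mu_k) \Big| \Big),
\]
where $C$ does not depend on $x$ or $\varepsilon$. Up to a term of order $\varepsilon$, the error is thus controlled by the error in assumption (\ref{exit}).

\subsection{Variable coefficients}

As indicated in \cite[Section 4.3]{FKW}, the operator $\frac12 \Delta$ can be replaced by
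\[
L^0 = \frac12 \sum_{i,j=1}^d \alpha_{ij}(x) \frac{\partial^2}{\partial x_i \partial x_j} + \langle \beta(x), \nabla \rangle ,
\]
where the coefficients are smooth and $\alpha$ is symmetric and positive definite. The argument above also identifies the boundary measures in this case. Redefine $a$ as $\langle v, n \rangle / \langle \alpha n, n \rangle$. Then (\ref{eik}) becomes $\langle v, \nabla r \rangle = \frac12 \langle \alpha \nabla r, \nabla r \rangle$, and $\beta$ enters the computation in step 3) only through the term $O(\varepsilon)$. Sections~\ref{limit} and~\ref{conv} remain valid with $L^0$, $\alpha^{1/2} dW_t$, and $\langle \alpha \nabla r, \nabla r \rangle$ in place of $\frac12 \Delta$, $dW_t$, and $|\nabla r|^2$. Hence, under assumption (\ref{exit}), Theorem~\ref{main} holds with $Af = L^0 f$ and
\[
d\nu_k = \frac{\langle \alpha n, n \rangle}{2 \langle v, n \rangle} \, d\mu_k .
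\]

\end{document}
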